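\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mcS}{\mathcal S}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Asymptotics of the operator Sinkhorn iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behaviour of Gurvits's operator Sinkhorn iteration on an arbitrary tuple of matrices, answering a question of Garg-Oliveira. The iterates always converge, and the limit is the sum of the stable factors of the tuple. The accumulated scaling reveals the Harder-Narasimhan filtration, and hence a shrunk subspace, after polynomially many steps. Up to a bounded error, its logarithm is a linear term plus iterated logarithms. For tensors, we prove convergence outside the null cone, and show that it can fail inside the null cone with three factors. The method adapts Lam's reduction of unstable moment map flows to semistable ones.
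\end{abstract}

\maketitle

\section{Introduction}

Scaling problems ask for a zero of a moment map in a group orbit, and the standard way to look for one is to normalise one marginal at a time. For nonnegative matrices this is Sinkhorn's algorithm \cite{SK}. For tuples of matrices it is the \emph{operator Sinkhorn iteration} of Gurvits \cite{Gur}, with which Garg-Gurvits-Oliveira-Wigderson computed non-commutative rank in polynomial time \cite{GGOW}. Their analysis describes the marginals when the tuple can be approximately scaled. Otherwise, it only shows that they stay away from their target.

Garg-Oliveira \cite{GO} asked how the iteration behaves in this second case. The obstruction to scaling is a \emph{shrunk subspace}, and one would like to know in particular whether the iteration finds one. The question has been answered for nonnegative matrices \cite{HHS}, for a modified iteration \cite{FSG}, and for gradient descent \cite{HS}. We answer it for Gurvits's iteration itself.

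Let $U=\C^q$, $W=\C^p$ and $n=p+q$, and let $A=(A^1,\dots,A^m)$ be a tuple of linear maps $U\to W$. We write
\[LAR=(LA^lR)_l,\qquad AXA^*=\sum_l A^lX(A^l)^*,\qquad A^*YA=\sum_l (A^l)^*YA^l.\]
The iteration is defined when $AA^*$ and $A^*A$ are invertible, which we always assume. Starting from $B_0=(AA^*)^{-1/2}A$, it is given by
\[M_k=B_k^*B_k,\qquad K_k=B_kM_k^{-1}B_k^*,\qquad B_{k+1}=K_k^{-1/2}B_kM_k^{-1/2}.\]
Each step normalises on the right and then on the left, so that $B_kB_k^*=I$. We have $B_k=L_kAR_k$ with $R_k=M_0^{-1/2}\cdots M_{k-1}^{-1/2}$, and we call $X_k=R_kR_k^*$ the \emph{accumulated scaling}.

A \emph{subrepresentation} of $A$ is a pair of subspaces $(U',W')$ with $A^lU'\subseteq W'$ for all $l$. Its \emph{slope} is $\dim U'/\dim W'$. The Harder-Narasimhan filtration
\[0=(U_0,W_0)\subset(U_1,W_1)\subset\dots\subset(U_\ell,W_\ell)=(U,W)\]
has semistable factors $A_1,\dots,A_\ell$, of slopes $\sigma_1>\dots>\sigma_\ell$. A tuple $C$ of slope $\sigma$ is \emph{balanced} if $CC^*=I$ and $\sigma C^*C=I$. Every stable tuple has a balanced form, unique up to unitary changes of basis.

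\begin{theorem}\label{thm:limit}
The sequence $B_k$ converges, with $\|B_k-B_\infty\|=O(k^{-1/2})$. The eigenvalues of $M_k$ converge at rate $O(k^{-1})$. Up to unitary changes of basis, $B_\infty$ is the orthogonal direct sum of the balanced forms of the Jordan-H\"older factors of $A_1,\dots,A_\ell$.
\end{theorem}

Both exponents are optimal, by Remark \ref{rmk:sharp}. The half-steps $B_kM_k^{-1/2}$ converge too. Our next result says that the iteration finds the filtration quickly. Let $\Pi_\alpha$ be the orthogonal projection onto $U_\alpha$.

\begin{theorem}\label{thm:shrunk}
There is an absolute constant $C$ with the following property. Suppose $A$ has integer entries, and $k\ge Cn^9\log(2\|A\|)$. List the eigenvalues of $X_k$ in decreasing order, and break the list wherever the ratio of consecutive terms exceeds $e^{2k/n^2}$. Then there are $\ell$ groups, and the spectral projection $\Pi_{k,\alpha}$ of the first $\alpha$ groups satisfies
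\[\|\Pi_{k,\alpha}-\Pi_\alpha\|_\op\le e^{-k/n^2}.\]
Rounding each entry of $\Pi_{k,\alpha}$ to the nearest fraction with denominator at most $\|A\|^{2n^3}$ gives $\Pi_\alpha$ exactly. If $p=q$, then one of $U_0,\dots,U_\ell$ is the smallest subspace $U'$ maximising $\dim U'-\dim\sum_lA^lU'$.
\end{theorem}

We also find every unbounded term in the growth of $X_k$. Let $v_0$ act on $U_\alpha\cap U_{\alpha-1}^\perp$ as multiplication by $\log\sigma_\alpha$.

\begin{theorem}\label{thm:logs}
There are hermitian matrices $v_1,\dots,v_r$, commuting with each other and with $v_0$, such that
\[\log X_k=kv_0+\log(k)v_1+\log\log(k)v_2+\dots+\log\cdots\log(k)v_r+O(1).\]
They are given by the iterated weight filtrations of $A_1,\dots,A_\ell$, in the sense of Haiden-Katzarkov-Kontsevich-Pandit \cite{HKKP}.
\end{theorem}

Our method comes from Lam's work on moment map flows \cite[Section 5]{Lam}, which builds on that of Chen-Sun \cite{CS}. Such a flow does not increase distances, so an error which is integrable in time moves a trajectory by a bounded amount. Lam uses this to replace an unstable point by its limit along the optimal destabilising direction, which is semistable for a smaller group.

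On an unstable tuple the Sinkhorn iteration takes large steps, and it does not follow the flow. However, it does not increase distances in the Thompson metric. This is enough to carry out the same reduction, with polynomial constants. A second comparison ties each semistable factor to its flow, whose asymptotics we quote. Convergence of $B_k$ needs a separate ingredient, namely a monotone quantity satisfying a sharp {\L}ojasiewicz inequality.

Finally, we consider tensors. For a unit vector $T\in\C^m\otimes\C^{n_1}\otimes\dots\otimes\C^{n_d}$, let $\rho_i(T)$ be the partial trace of $TT^*$ onto $\C^{n_i}$. A \emph{step of type $i$} applies $(n_i\rho_i(T))^{-1/2}$ to that factor, and a \emph{sweep} consists of steps of types $1,\dots,d$. The case $d=2$ is the iteration above, up to scalars. The \emph{null cone} is the set of tensors whose $\prod_i\mathrm{SL}(n_i)$-orbit has $0$ in its closure.

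\begin{theorem}\label{thm:tensor}
Let $T_k$ be the result of $k$ sweeps.
\begin{enumerate}[(i)]
\item If $T$ is not in the null cone, then $T_k$ converges.
\item There is a tensor $T$ with $d=3$ and $m=1$ for which $(T_k)_{k\ge1}$ has period two, and even the spectrum of $\rho_1(T_k)$ does not converge.
\end{enumerate}
\end{theorem}

\subsection{Prior work}

For a nonnegative matrix which cannot be scaled, convergence of the even and odd Sinkhorn iterates is due to Csisz\'ar-Tusn\'ady \cite{CT} and Gietl-Reffel \cite{GR}, and the limits were described by Aas \cite{Aas}. Hayashi-Hirai-Sakabe \cite{HHS} showed that polynomially many steps identify the Hall blockers. For approximately scalable matrices, Wang \cite{Wang} recently obtained the sharp rate $O(1/k)$ for the marginals. The matrix iteration is the special case of ours given by the tuple $(\sqrt{P_{ij}}E_{ij})_{ij}$, where the $E_{ij}$ are the matrix units.

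For tuples, Ivanyos-Qiao-Subrahmanyam \cite{IQS} compute shrunk subspaces in polynomial time by algebraic methods, and Cheng \cite{Cheng} computes Harder-Narasimhan filtrations. Franks-Soma-Goemans \cite{FSG} find the smallest optimal shrunk subspace by rounding the output of a modified Sinkhorn iteration. The new point in Theorem \ref{thm:shrunk} is that no modification is needed, and that a single run gives the whole filtration. The limit of the continuous flow was identified by Harada-Wilkin \cite{HW}. The closest work to ours is that of Hirai-Sakabe \cite{HS}, who show that gradient descent escapes to infinity in a direction described by the same filtration.

Outside the null cone, the marginals were known to converge for tuples \cite{Gur,GGOW} and for tensors \cite{VDD,BGOWW}. This gives convergence of the iterates only modulo unitary transformations. The example in Theorem \ref{thm:tensor} is built from a three-way table. It also shows that iterative proportional fitting with three inconsistent marginals need not approach a cycle of length three; see \cite{Vom} for that problem.

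\subsection{Outlook}

We have not optimised the power of $n$ in Theorem \ref{thm:shrunk}. It would be interesting to know whether the bound $O(n^2\log n)$ of \cite{HHS} for finding one Hall blocker has an analogue for tuples. We do not know whether Theorem \ref{thm:logs} extends to tensors outside the null cone, as our comparison principle uses that there are two factors.

\subsection{Organisation}

Convergence is proved in Section \ref{sec:loj}. Section \ref{sec:background} collects background, and Section \ref{sec:reduction} contains the main reduction, which completes Theorem \ref{thm:limit}. Sections \ref{sec:shrunk}, \ref{sec:logs} and \ref{sec:tensor} prove Theorems \ref{thm:shrunk}, \ref{thm:logs} and \ref{thm:tensor} in turn.

\subsection{Notation}

The norm $\|\cdot\|$ is the Frobenius norm, so that $\|A\|^2=\tr AA^*$. For sequences, $a_k\lesssim b_k$ means that $a_k\le Cb_k$ for large $k$, where $C$ may depend on the input. In Sections \ref{sec:reduction} and \ref{sec:shrunk}, the letter $C$ denotes absolute constants.

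\section{{\L}ojasiewicz inequality}\label{sec:loj}

In this section, we prove the rates in Theorem \ref{thm:limit}. Set
\[F_k=\tr M_k^{-1},\qquad D_k=\|K_kB_k-B_kM_k^{-1}\|^2.\]
Choose orthonormal eigenbases of $K_k$ and $M_k^{-1}$, with eigenvalues $\kappa_1,\dots,\kappa_p$ and $y_1,\dots,y_q$. In these bases, let $P_{ij}=\sum_l|(B_k^l)_{ij}|^2$. Then
\begin{equation}\label{eq:P}
\sum_jP_{ij}=1,\qquad\sum_iP_{ij}=\frac1{y_j},\qquad D_k=\sum_{i,j}P_{ij}(\kappa_i-y_j)^2.
\end{equation}

\begin{lemma}\label{lem:monotone}
For $k\ge1$, all $\kappa_i$ and $y_j$ lie in $[1/p,q]$, and
\[4p^{-2}\|B_{k+1}-B_k\|^2\le D_k\le F_k-F_{k+1}.\]
\end{lemma}

\begin{proof}
For any $k\ge0$, the tuple $H=B_kM_k^{-1/2}$ satisfies $H^*H=I$, $HH^*=K_k$ and $H^*K_k^{-1}H=M_{k+1}$. As $\tr M_k=p$ and $\tr K_k=q$, we have $M_k\le pI$ and $K_k\le qI$. Hence $K_k\ge I/p$ and $M_{k+1}\ge I/q$, which gives the bounds on the spectra.

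Expanding the squares gives
\[D_k=F_k-\tr K_k^2,\qquad \|K_k^{1/2}H-K_k^{-1/2}HM_{k+1}^{-1}\|^2=\tr K_k^2-F_{k+1},\]
and so $D_k\le F_k-F_{k+1}$. Finally,
\[\|B_{k+1}-B_k\|^2=\sum_{i,j}P_{ij}\frac{(\kappa_i-y_j)^2}{\kappa_i(\sqrt{\kappa_i}+\sqrt{y_j})^2}\le\frac{p^2}4D_k.\qedhere\]
\end{proof}

Thus $F_k$ decreases to a limit $F_\infty$, and $D_k\to0$. The next estimate corresponds to the exponent $3/4$ found by Neeman \cite{Nee} for moment maps of tori. Let $\Sigma=\{q'/p'\mid 1\le q'\le q,\ 1\le p'\le p\}$, and let $s_j$ be an element of $\Sigma$ nearest to $y_j$.

\begin{proposition}\label{prop:loj}
We have $|y_j-s_j|\lesssim D_k^{1/3}$, and for large $k$,
\[F_k-F_\infty=\sum_j\frac{(y_j-s_j)^2}{y_j}+O(D_k).\]
\end{proposition}

\begin{proof}
Suppose that the numbers $(\kappa_i)_{i\in\mathcal I}$ and $(y_j)_{j\in\mathcal J}$ are at distance at least $\eta$ from all the remaining $\kappa_i$ and $y_j$. By \eqref{eq:P},
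\begin{equation}\label{eq:cut}
\Big||\mathcal I|-\sum_{j\in\mathcal J}\frac1{y_j}\Big|=\Big|\sum_{i\in\mathcal I,\,j\notin\mathcal J}P_{ij}-\sum_{i\notin\mathcal I,\,j\in\mathcal J}P_{ij}\Big|\le\frac{D_k}{\eta^2}.
\end{equation}
Sort the $n$ numbers, and break the list at each gap of length at least $\eta$. The group containing a given $y_j$ has diameter at most $n\eta$. For this group, \eqref{eq:cut} gives
\[\big||\mathcal I|-|\mathcal J|/y_j\big|\lesssim\eta+D_k/\eta^2.\]
Take $\eta=D_k^{1/3}$, or let $\eta\to0$ if $D_k=0$. For large $k$ it follows that $\mathcal I$ is non-empty, and that $y_j$ is within $O(D_k^{1/3})$ of $|\mathcal J|/|\mathcal I|\in\Sigma$.

By \eqref{eq:P}, each $\kappa_i$ is within $D_k^{1/2}$ of some $y_j$. So for large $k$, all $n$ numbers are close to $\Sigma$. We may therefore apply \eqref{eq:cut}, with $\eta$ independent of $k$, to those close to a given $s\in\Sigma$. This gives $|\mathcal I|-|\mathcal J|/s=o(1)$. The left hand side takes finitely many values, so it vanishes for large $k$. Then \eqref{eq:cut} reads
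\[\sum_{j\,:\,s_j=s}\Big(\frac1{y_j}-\frac1s\Big)=O(D_k).\]
Summing the identity $y-s=(y-s)^2/y-s^2(1/y-1/s)$, we obtain
\[F_k-\sum_js_j=\sum_j\frac{(y_j-s_j)^2}{y_j}+O(D_k).\]
The right hand side tends to zero, and $\sum_js_j$ takes finitely many values. Hence $\sum_js_j=F_\infty$ for large $k$.
\end{proof}

\begin{corollary}\label{cor:converge}
The sequence $B_k$ converges, with the rates in Theorem \ref{thm:limit}. Its limit is an orthogonal direct sum of balanced tuples of distinct slopes.
\end{corollary}

\begin{proof}
Let $e_k=F_k-F_\infty$. By the two preceding results, $e_k^{3/2}\lesssim D_k\le e_k-e_{k+1}$. Unless $e_k$ is eventually zero, this gives
\[e_{k+1}^{-1/2}-e_k^{-1/2}\ge\tfrac12e_k^{-3/2}(e_k-e_{k+1})\gtrsim1.\]
Thus $e_k\lesssim k^{-2}$. Since $D_k\le e_k$, Proposition \ref{prop:loj} now gives $|y_j-s_j|\lesssim k^{-1}$. By Cauchy-Schwarz,
\[\sum_{k\le j<2k}\|B_{j+1}-B_j\|\lesssim(ke_k)^{1/2}\lesssim k^{-1/2}.\]
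Summing over dyadic ranges proves convergence at the stated rate.

In the limit, $K_\infty B_\infty=B_\infty M_\infty^{-1}$. So $B_\infty$ maps the $s$-eigenspace of $M_\infty^{-1}$ to the $s$-eigenspace of $K_\infty$, and this block is balanced of slope $s$.
\end{proof}

\begin{remark}\label{rmk:sharp}
For the tuple $(E_{11},E_{12},E_{22})$ of $2\times2$ matrices, induction gives
\[B_k=(\sqrt{1-x}\,E_{11},\ \sqrt x\,E_{12},\ E_{22}),\qquad x=\frac1{2k+2}.\]
The eigenvalues of $M_k$ are $1\pm x$. Thus both rates are attained.
\end{remark}

\section{Stability and the Thompson metric}\label{sec:background}

In this section, we collect the standard facts used in the rest of the paper.

\subsection{Stability}

Two tuples are isomorphic if they differ by $A\mapsto LAR$, with $L,R$ invertible. A tuple is \emph{semistable} if no non-zero subrepresentation has larger slope, and \emph{stable} if every proper non-zero one has smaller slope. It is \emph{polystable} if it is a direct sum of stable tuples of equal slope. Invertibility of $AA^*$ and $A^*A$ is equivalent to $0<\sigma_\ell\le\sigma_1<\infty$, so the iteration is also defined for each $A_\alpha$. The \emph{capacity} of $A$ is
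\[\capa(A)=\inf\{\|LAR\|^2\mid|\det L|=|\det R|=1\}.\]
It satisfies $\capa(LAR)=|\det L|^{2/p}|\det R|^{2/q}\capa(A)$.

\begin{theorem}[Kempf-Ness \cite{KN}, King \cite{King}]\label{thm:king}
\leavevmode
\begin{enumerate}[(i)]
\item A tuple is semistable if and only if its capacity is positive.
\item A tuple is polystable if and only if it is isomorphic to a balanced tuple. The balanced tuple is unique up to unitary changes of basis.
\item If $A$ is semistable, then any polystable limit of tuples isomorphic to $A$ is isomorphic to the direct sum of the Jordan-H\"older factors of $A$.
\end{enumerate}
\end{theorem}

\subsection{Thompson metric}

For positive definite $X,X'$, let $\delta(X,X')$ be the least $t\ge0$ with $e^{-t}X\le X'\le e^tX$. This is a metric \cite{Tho}, invariant under inversion and under $X\mapsto RXR^*$. The min-max principle and the operator monotonicity of the logarithm give
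\begin{equation}\label{eq:log}
|\log\lambda_j(X)-\log\lambda_j(X')|\le\delta(X,X'),\qquad\|\log X-\log X'\|_\op\le\delta(X,X'),
\end{equation}
where $\lambda_j$ denotes the $j$th largest eigenvalue. Define
\[\mcS_A(X)=\big(A^*(AXA^*)^{-1}A\big)^{-1}.\]
For invertible $L$ and $R$, we have
\begin{equation}\label{eq:equivariant}
\mcS_A(RXR^*)=R\,\mcS_{LAR}(X)\,R^*.
\end{equation}
Since $\mcS_{B_k}(I)=M_k^{-1}$, it follows that $X_k=\mcS_A^k(I)$.

The map $\mcS_A$ preserves order and is homogeneous of degree one, so it does not increase $\delta$. Metrics of this type were applied to operator scaling by Georgiou-Pavon \cite{GP}, and order preservation plays the same role for flows in \cite{HKKP}. Induction gives our comparison principle.

\begin{lemma}\label{lem:compare}
For any sequence $Z_k$ of positive definite matrices,
\[\delta(X_k,Z_k)\le\delta(I,Z_0)+\sum_{j<k}\delta(\mcS_A(Z_j),Z_{j+1}).\]
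\end{lemma}

\section{Reduction to the semistable case}\label{sec:reduction}

In this section, we compare the iteration for $A$ with the iteration for its Harder-Narasimhan factors. Split the flags $(U_\alpha)$ and $(W_\alpha)$ orthogonally. Then $A$ is block upper triangular, with diagonal part $\widehat A=\bigoplus_\alpha A_\alpha$. We mark by a hat all quantities in the iteration for $\widehat A$. These are block diagonal. Set
\[\Lambda=1+\max_\alpha\log\frac{\|A\|^2}{\capa(A_\alpha)},\qquad\gamma=\frac4{n^2}.\]
Each ratio $\sigma_\alpha/\sigma_{\alpha+1}>1$ is a fraction with numerator at most $pq\le n^2/4$, and so it is at least $e^\gamma$.

\begin{proposition}\label{prop:reduction}
For all $k\ge0$,
\[\delta(X_k,\widehat X_k)\le Cn^6\Lambda,\qquad\delta(X_k,e^{kv_0})\le\gamma k/8+Cn^6\Lambda.\]
\end{proposition}

Rescaling $A$ does not change $X_k$, so we assume $\|A\|=1$ in this section. We first bound the growth on a semistable factor, using the capacity argument of Gurvits \cite{Gur}.

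\begin{lemma}\label{lem:semistable}
Consider a semistable $p\times q$ tuple $A'$ of slope $\sigma$, with $\|A'\|\le1$ and $\capa(A')\ge e^{-\Lambda}$. Then $A'A'^*\ge e^{-2p\Lambda}I$. Its iteration satisfies $\sigma M_k\to I$, and for $0<\eta\le1$,
\[\delta(X_k,\sigma^kI)\le\eta k+3q\Lambda/\eta.\]
\end{lemma}

\begin{proof}
Let $c(X)=p\det(A'XA'^*)^{1/p}\det(X)^{-1/q}$. This equals $\|LA'R\|^2$ for suitable $L,R$ of determinant one, so $c(X)\ge e^{-\Lambda}$. By the AM-GM inequality, $c(I)\le1$, and any $p-1$ eigenvalues of $A'A'^*$ have product at most $(p-1)^{-(p-1)}$. Hence the least eigenvalue is at least $e^{-p\Lambda}/(ep)\ge e^{-2p\Lambda}$.

Since $\tr K_k=q$,
\[\frac{c(X_{k+1})}{c(X_k)}=\det(K_k)^{1/p}\det(M_k)^{1/q}\le\det(\sigma M_k)^{1/q}.\]
Write the eigenvalues of $\sigma M_k$ as $e^{t_j}$. They sum to $q$, and $\epsilon_k=\max_j|t_j|$ equals $\delta(X_{k+1},\sigma X_k)$. We have
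\begin{equation}\label{eq:amgm}
-\log\det(\sigma M_k)=\sum_j(e^{t_j}-1-t_j)\ge\frac{\epsilon_k^2}{2+\epsilon_k}.
\end{equation}
Therefore $\sum_k\epsilon_k^2/(2+\epsilon_k)\le q\Lambda$, and $\epsilon_k\to0$. To conclude, sum the inequality $\epsilon_j\le\eta+(3/\eta)\epsilon_j^2/(2+\epsilon_j)$ over $j<k$.
\end{proof}

Next, we show that the scalings for $\widehat A$ contract the rest of $A$ exponentially.

\begin{lemma}\label{lem:offdiag}
We have $\widehat L_kA\widehat R_k=\widehat B_k+E_k$, where $\|E_k\|\le\exp(-3\gamma k/8+7n^3\Lambda)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:semistable} to each $A_\alpha$, with $\eta=\gamma/8$. This gives
\begin{equation}\label{eq:G}
\delta(\widehat X_k,e^{kv_0})\le G_k,\qquad G_k=\gamma k/8+6n^3\Lambda.
\end{equation}
Recall that $\widehat R_k\widehat R_k^*=\widehat X_k$ and $\widehat L_k^*\widehat L_k=(\widehat A\widehat X_k\widehat A^*)^{-1}$. On the block $\alpha$, we therefore have
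\[\|\widehat R_{k,\alpha}\|_\op^2\le\sigma_\alpha^ke^{G_k},\qquad\|\widehat L_{k,\alpha}\|_\op^2\le\sigma_\alpha^{-k}e^{G_k+2n\Lambda}.\]
The non-zero blocks of $A-\widehat A$ are in positions $(\alpha,\beta)$ with $\alpha<\beta$, where $\sigma_\beta/\sigma_\alpha\le e^{-\gamma}$. Hence $\|E_k\|^2\le\exp(-\gamma k+2G_k+2n\Lambda)$, which implies the bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let $k_0=\lceil20n^5\Lambda\rceil$. For $k\ge k_0$, Lemma \ref{lem:offdiag} gives $8\sqrt q\|E_k\|\le e^{-\gamma k/4}$. These bounds sum to at most $1$.

Set $B=\widehat B_k+E_k$ and $t=\sqrt q\|E_k\|$. We have $\widehat B_k\widehat B_k^*=I$, and $\widehat M_k\ge I/q$ by Lemma \ref{lem:monotone}. The triangle inequality then gives
\[(1-t)^2I\le BB^*\le(1+t)^2I,\qquad(1-t)^2\widehat M_k\le B^*B\le(1+t)^2\widehat M_k.\]
By \eqref{eq:equivariant},
\[\delta(\mcS_A(\widehat X_k),\widehat X_{k+1})=\delta\big(B^*(BB^*)^{-1}B,\widehat M_k\big)\le8t\le e^{-\gamma k/4}.\]
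Lemma \ref{lem:compare}, with $Z_k=\widehat X_{k+k_0}$, now gives $\delta(X_k,\widehat X_{k+k_0})\le\delta(I,\widehat X_{k_0})+1$. Also $\delta(\widehat X_k,\widehat X_{k+k_0})\le\delta(I,\widehat X_{k_0})$, because $\mcS_{\widehat A}$ does not increase distances. By \eqref{eq:G},
\[\delta(I,\widehat X_{k_0})\le k_0\log n+G_{k_0}\le Cn^6\Lambda.\]
This proves the first inequality. The second follows from the first and \eqref{eq:G}.
\end{proof}

We can now identify the limit.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Write $B_k=g_k(\widehat B_k+E_k)h_k$, where $g_k=L_k\widehat L_k^{-1}$ and $h_k=\widehat R_k^{-1}R_k$. By Proposition \ref{prop:reduction}, $h_k$ and $h_k^{-1}$ are bounded. Since $B_kB_k^*=\widehat B_k\widehat B_k^*=I$ and $E_k\to0$, so are $g_k$ and $g_k^{-1}$. Both $B_k$ and $\widehat B_k$ converge by Corollary \ref{cor:converge}, and passing to a subsequence shows that their limits are isomorphic.

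By Lemma \ref{lem:semistable}, the block $\alpha$ of $\widehat B_\infty$ is balanced. By Theorem \ref{thm:king}, it is isomorphic to the sum of the Jordan-H\"older factors of $A_\alpha$. The balanced summands of $B_\infty$ in Corollary \ref{cor:converge} are its Harder-Narasimhan factors, so they are isomorphic to these blocks. The uniqueness in Theorem \ref{thm:king}(ii) completes the proof.
\end{proof}

\section{Shrunk subspaces}\label{sec:shrunk}

In this section, we prove Theorem \ref{thm:shrunk} by bounding $\Lambda$ for integer tuples. We use that if $A$ is semistable, then there are matrices $Z^1,\dots,Z^m$ of a common size for which $\sum_lA^l\otimes Z^l$ is square and invertible \cite{DW,DZ,SV}. The first lemma is a variant of the capacity bound in \cite{GGOW}.

\begin{lemma}\label{lem:integer}
A semistable tuple with integer entries has capacity at least $1$.
\end{lemma}

\begin{proof}
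With sizes as above, $f(Z)=\det\sum_lA^l\otimes Z^l$ is a non-zero integer polynomial. Its degree $N$ is the size of the determinant. Choose a monomial of $f$, and set the variables not occurring in it to zero. By Cauchy's estimate, the remaining variables can be given values of modulus one so that $|f(Z)|\ge1$. Then $\|Z\|^2\le N$.

Replacing $A$ by $B=LAR$, with $|\det L|=|\det R|=1$, does not change $|f(Z)|$. By the AM-GM and Cauchy-Schwarz inequalities,
\[N\le\Big\|\sum_lB^l\otimes Z^l\Big\|^2\le\|B\|^2\|Z\|^2\le N\|B\|^2.\qedhere\]
\end{proof}

The factors $A_\alpha$ are not integral in orthonormal bases. The next argument shows that the resulting corrections have a favourable sign in total.

\begin{proposition}\label{prop:height}
If $A$ has integer entries, then $\Lambda\le1+2p\log\|A\|$. The entries of each $\Pi_\alpha$ are rational, with denominator at most $\|A\|^{2n^3}$.
\end{proposition}

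\begin{proof}
The Harder-Narasimhan filtration is unique, so it is fixed by every automorphism of $\C$ and is defined over $\Q$. Let $e^{u_\alpha}$ and $e^{w_\alpha}$ be the covolumes of the lattices $U_\alpha\cap\Z^q$ and $W_\alpha\cap\Z^p$ in their real spans. Their squares are positive integers, and they equal $1$ for $\alpha=0,\ell$.

Let $A_\alpha$ have size $p_\alpha\times q_\alpha$. It is integral in bases of the quotient lattices, whose covolumes are $e^{u_\alpha-u_{\alpha-1}}$ and $e^{w_\alpha-w_{\alpha-1}}$. Lemma \ref{lem:integer} gives
\[p_\alpha\log\capa(A_\alpha)\ge2(w_\alpha-w_{\alpha-1})-2\sigma_\alpha^{-1}(u_\alpha-u_{\alpha-1}).\]
Summing by parts,
\[\sum_\alpha p_\alpha\log\frac{\|A\|^2}{\capa(A_\alpha)}+2\sum_{\alpha=1}^{\ell-1}u_\alpha(\sigma_{\alpha+1}^{-1}-\sigma_\alpha^{-1})\le2p\log\|A\|.\]
Every term on the left is nonnegative, which gives the bound on $\Lambda$. As $\sigma_{\alpha+1}^{-1}-\sigma_\alpha^{-1}\ge q^{-2}$, we also get $u_\alpha\le n^3\log\|A\|$. If the columns of $V$ form a basis of $U_\alpha\cap\Z^q$, then $\Pi_\alpha=V(V^*V)^{-1}V^*$ and $\det V^*V=e^{2u_\alpha}$. This bounds the denominators.
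\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shrunk}]
By Propositions \ref{prop:reduction} and \ref{prop:height}, we can choose $C$ so that
\[\delta(X_k,e^{kv_0})+1\le\gamma k/6.\]
Let $X$ be any real positive definite matrix with $\delta(X,X_k)\le1$. By \eqref{eq:log}, the ratio $\lambda_j(X)/\lambda_{j+1}(X)$ is at least $e^{2\gamma k/3}$ if $j=\dim U_\alpha$ for some $\alpha$, and at most $e^{\gamma k/3}$ otherwise. The threshold in the theorem is $e^{\gamma k/2}$, so the groups have the correct sizes.

Let $\alpha<\ell$, and let $u$ be a unit vector in the span of the first $\dim U_\alpha$ eigenvectors of $X$. Then
\[e^{-\gamma k/6}\sigma_{\alpha+1}^{-k}\,\|u-\Pi_\alpha u\|^2\le\langle X^{-1}u,u\rangle\le e^{\gamma k/6}\sigma_\alpha^{-k}.\]
Hence $\|u-\Pi_\alpha u\|\le e^{-\gamma k/3}\le e^{-k/n^2}$. The two subspaces have equal dimension, so the same bound holds for the difference of their projections. For $C$ large, this is less than $\frac12\|A\|^{-4n^3}$, and so the rounding is exact by Proposition \ref{prop:height}.

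Finally, a subrepresentation $(U',W')$ induces subrepresentations of the $A_\alpha$, of sizes $p'_\alpha\times q'_\alpha$. By semistability,
\[\dim U'-\dim W'\le\sum_\alpha(1-\sigma_\alpha^{-1})q'_\alpha\le\sum_{\sigma_\alpha>1}(q_\alpha-p_\alpha).\]
Let $\beta$ be the number of slopes greater than $1$. Equality holds for $(U_\beta,W_\beta)$. It forces $q'_\alpha=q_\alpha$ for $\alpha\le\beta$, that is, $U'\supseteq U_\beta$.
\end{proof}

\begin{remark}
The procedure tolerates finite precision. The map $\mcS_A$ is rational, and by Lemma \ref{lem:compare} rounding errors at worst add up. Proposition \ref{prop:reduction} bounds $\delta(X_j,I)$ for $j\le k$, so polynomially many bits keep each error below $1/k$. The computed matrix $X$ then satisfies $\delta(X,X_k)\le1$, which is all that the proof used.
\end{remark}

\section{Iterated logarithms}\label{sec:logs}

In this section, we prove Theorem \ref{thm:logs}. Suppose first that $A$ is semistable, of slope $\sigma$. For a tuple $B$, set
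\[\mu_W=BB^*-I,\qquad\mu_U=\sigma B^*B-I,\qquad f=\tfrac18\big(\|\mu_W\|^2+\sigma^{-1}\|\mu_U\|^2\big).\]
The negative gradient flow of $f$ starting at $A$ is
\begin{equation}\label{eq:flow}
\dot B=-\tfrac12(\mu_WB+B\mu_U).
\end{equation}
We have $B=LAR$, where $\dot L=-\frac12\mu_WL$ and $\dot R=-\frac12R\mu_U$, with $L(0)=I$ and $R(0)=I$. The metrics $h_U=(RR^*)^{-1}$ and $h_W=L^*L$ satisfy
\[\sigma^{-1}h_U^{-1}\dot h_U=h_U^{-1}A^*h_WA-\sigma^{-1}I,\qquad h_W^{-1}\dot h_W=I-Ah_U^{-1}A^*h_W.\]
This is the flow of \cite{HKKP} for the quiver with two vertices and $m$ parallel arrows, with masses $(\sigma^{-1},1)$ and stability parameter $(\sigma^{-1},-1)$. We quote its asymptotics.

\begin{theorem}[{\cite[Theorem 5.11]{HKKP}, \cite[Corollary 7.2]{Lam}}]\label{thm:hkkp}
For $A$ semistable, there are commuting hermitian matrices $w_1,\dots,w_r$ such that
\[\log h_U(t)=\log(t)w_1+\log\log(t)w_2+\dots+\log\cdots\log(t)w_r+O(1).\]
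They are given by the iterated weight filtration of the lattice of subrepresentations of slope $\sigma$.
\end{theorem}

It remains to compare the iteration with the flow. Let $Z(t)=h_U(t)^{-1}$.

\begin{proposition}\label{prop:flow}
For $A$ semistable, the distance $\delta(X_k,\sigma^kZ(2k))$ is bounded.
\end{proposition}

\begin{proof}
Since $f$ is a proper polynomial, $B(t)$ is bounded, and $\int_0^\infty\|\dot B\|\,dt<\infty$ by {\L}ojasiewicz's theorem \cite{Loj}. Let $\tau=\det(h_W)^{1/p}\det(Z)^{1/q}$. Differentiating gives
\[\frac d{dt}\big(\|B\|^2-p\log\tau\big)=-8f.\]
The quantity in brackets is at least $\capa(A)\tau-p\log\tau$, which is bounded below. Thus $f$ is integrable, as well as decreasing. It follows that the sequence
\[\epsilon_k=f(2k)+\int_{2k}^{2k+2}\|\dot B\|\,dt\]
is summable. As $\|\ddot B\|\lesssim\|\dot B\|$, Gr\"onwall's inequality gives $\|\dot B(2k)\|\lesssim\epsilon_k$.

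In what follows, $B$, $R$, $\mu_U$ and $\mu_W$ are evaluated at time $2k$. By \eqref{eq:flow}, $\mu_WB=-B\mu_U+O(\epsilon_k)$. Hence
\[\sigma B^*(BB^*)^{-1}B=I+\mu_U-\sigma B^*\mu_WB+O(\epsilon_k)=I+2\mu_U+O(\epsilon_k).\]
By \eqref{eq:equivariant}, this means that
\[\sigma^{-1}\mcS_A(Z(2k))=R\big(I-2\mu_U+O(\epsilon_k)\big)R^*.\]
On the other hand, integrating the equation for $R$ over $[2k,2k+2]$ gives
\[Z(2k+2)=R\big(I-2\mu_U+O(\epsilon_k)\big)R^*.\]
So $Z_k=\sigma^kZ(2k)$ satisfies $\delta(\mcS_A(Z_k),Z_{k+1})\lesssim\epsilon_k$, and Lemma \ref{lem:compare} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logs}]
Let $A$ be arbitrary, and let $Z_\alpha(t)$ be the flow for $A_\alpha$. By Propositions \ref{prop:reduction} and \ref{prop:flow}, $X_k$ stays at bounded distance from $\bigoplus_\alpha\sigma_\alpha^kZ_\alpha(2k)$. By \eqref{eq:log},
\[\log X_k=kv_0+\bigoplus_\alpha\log Z_\alpha(2k)+O(1).\]
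Now apply Theorem \ref{thm:hkkp} to each block. Replacing $2k$ by $k$ changes each iterated logarithm by a bounded amount.
\end{proof}

\section{Tensors}\label{sec:tensor}

In this section, we prove the two parts of Theorem \ref{thm:tensor}.

\subsection{Outside the null cone}

For a unit tensor $T$, let $\mu(T)=(n_i\rho_i(T)-I)_i$, and let $\capa(T)$ be the infimum of the squared norm on its $\prod_i\mathrm{SL}(n_i)$-orbit. We use two known facts.

First, $\capa(T)\ge1-C\|\mu(T)\|$, where $C$ depends only on the dimensions. This is the duality theorem of \cite{BFGOWW}. Second, let $\mathcal O$ be the set of unit tensors in the closure of the $\prod_i\mathrm{GL}(n_i)$-orbit of $T$. If $\capa(T)>0$, then the zeros of $\mu$ in $\mathcal O$ form a single orbit of $\prod_i\mathrm U(n_i)$ \cite{KN}.

\begin{proof}[Proof of Theorem \ref{thm:tensor}(i)]
Let $\mu_k=\|\mu(T_k)\|$ and $e_k=-\log\capa(T_k)\ge0$. A step of type $i$ decreases $-\log\capa$ by $-n_i^{-1}\log\det(n_i\rho_i)$. As in \eqref{eq:amgm}, it follows that the scaling matrices tend to $I$. Their distances from $I$ during a sweep are at most a constant times $\mu_k$, and their sum is at least a constant times $\mu_k$, because $\mu$ is Lipschitz. Thus
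\[e_k-e_{k+1}\gtrsim\mu_k^2\gtrsim e_k^2,\qquad\mu_{k+1}\lesssim\mu_k.\]
It follows that $\sum_{j\ge k}\mu_j^2\lesssim e_k\lesssim1/k$. By H\"older's inequality on dyadic ranges, $\sum_k\mu_k^{1+\theta}<\infty$ for every $\theta>0$.

The set $\mathcal O$ is compact and semialgebraic. By the {\L}ojasiewicz inequality, there is $\theta\in(0,1]$ such that each $T_k$ lies within $O(\mu_k^\theta)$ of a zero $S\in\mathcal O$ of $\mu$. Let $V_i$ be the real vector space of tensors $\xi S$, with $\xi$ hermitian and acting on $\C^{n_i}$. Note that $\|\xi S\|^2=\|\xi\|^2/n_i$. Let $Q_i$ be the orthogonal projection onto $V_i^\perp$, for the real inner product.

Let $T^{(j)}$ be the tensor after $j$ single steps, and let $\Delta_j=T^{(j)}-T^{(j-d)}$. We consider the two sweeps following $T_k$, and work modulo errors $O(\mu_k^{1+\theta})$. Each step of type $i$ adds an element of $V_i$. So for $j=(k+1)d+i$, we have $\Delta_j-\Delta_{j-1}\in V_i$. Also $T^{(j)}$ and $T^{(j-d)}$ have the same $i$th marginal, which says that
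\[\operatorname{Re}\big\langle\xi(T^{(j)}+T^{(j-d)}),\Delta_j\big\rangle=0\]
for every hermitian $\xi$ on $\C^{n_i}$. Thus $\Delta_j\perp V_i$, and so $\Delta_j=Q_i\Delta_{j-1}$. Moreover $\Delta_{(k+1)d}\in\sum_iV_i$.

A vector whose norm is preserved by $Q_d\cdots Q_1$ is orthogonal to every $V_i$. So this product has norm $\lambda<1$ on $\sum_iV_i$, and $\lambda$ is independent of $S$ by unitary invariance. We conclude that
\[\|T_{k+2}-T_{k+1}\|\le\lambda\|T_{k+1}-T_k\|+O(\mu_k^{1+\theta}).\]
Summing over $k$ shows that the sequence $T_k$ has finite length.
\end{proof}

\subsection{Inside the null cone}

We first construct a commutative example. Take ten points
\[a_1,a_2,a_3,\quad b_1,b_2,b_3,\quad g_2,g_3,\quad h_1,h_2,\]
carrying positive masses, which we denote by the same letters. For $\epsilon>0$, define three partitions, with a target for each block:
\begin{align*}
\mathcal P_1\colon\quad&\{a_1,b_1\},\{a_2,b_2\},\{a_3,b_3\}\mapsto1,\quad\{g_2\},\{g_3\},\{h_1\},\{h_2\}\mapsto\epsilon^2;\\
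\mathcal P_2\colon\quad&\{a_1,g_2\},\{b_3\}\mapsto1,\quad\{a_2,g_3,h_2\}\mapsto\epsilon^2,\quad\{b_2\}\mapsto\epsilon^3,\quad\{a_3,h_1\}\mapsto\epsilon^4,\quad\{b_1\}\mapsto\epsilon^5;\\
\mathcal P_3\colon\quad&\{a_1\}\mapsto\epsilon,\quad\{b_1,h_1\}\mapsto\tfrac92,\quad\{a_2,g_2\},\{b_2,h_2\},\{a_3,g_3\},\{b_3\}\mapsto1.
\end{align*}
Step $i$ rescales each block of $\mathcal P_i$ so that its mass equals its target. Rescaling all the targets of one partition affects only the total mass, so this is iterative proportional fitting for a three-way table.

\begin{lemma}\label{lem:table}
For small $\epsilon$, there are initial masses for which the sweeps have period two. After successive sweeps, the largest ratio of mass to target among the blocks of $\mathcal P_1$ is alternately $(\frac32+O(\epsilon))\epsilon^{-2}$ and $(3+O(\epsilon))\epsilon^{-2}$.
\end{lemma}

\begin{proof}
Set $z_j=\epsilon b_j/a_j$. Step 1 preserves $z=(z_1,z_2,z_3)$, and the masses after it depend only on $z$. So a sweep induces a map $z\mapsto\Psi_\epsilon(z)$. We write $\approx$ for equality up to a factor $1+O(\epsilon)$ which is analytic in $(z,\epsilon)$ near $\epsilon=0$, for $z$ positive.

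After step 1, $a_j\approx\epsilon/z_j$. After step 2,
\[a_2\approx\epsilon^2,\quad a_3\approx\epsilon^4,\quad b_1=\epsilon^5,\quad b_2=\epsilon^3,\quad g_2\approx\epsilon z_1,\quad g_3=h_2\approx\epsilon^3z_2,\quad h_1\approx\epsilon^5z_3.\]
After step 3,
\[a_1=\epsilon,\quad a_2\approx\frac\epsilon{z_1},\quad a_3\approx\frac\epsilon{z_2},\quad b_1\approx\frac{9/2}{1+z_3},\quad b_2\approx\frac1{1+z_2},\quad b_3=1.\]
Thus $\Psi_\epsilon$ extends analytically to $\epsilon=0$, with
\[\Psi_0(z)=\Big(\frac{9/2}{1+z_3},\ \frac{z_1}{1+z_2},\ z_2\Big).\]
This map exchanges $(\frac32,2,\frac12)$ and $(3,\frac12,2)$. In the coordinates $\log z_j$, its derivatives at these points are
\[s\mapsto(-\tfrac13s_3,\ s_1-\tfrac23s_2,\ s_2),\qquad s\mapsto(-\tfrac23s_3,\ s_1-\tfrac13s_2,\ s_2).\]
A vector fixed by the first followed by the second satisfies $s_1=-\frac23s_2$, $s_3=-\frac43s_2$ and $s_2=\frac89s_2$, so it is zero. By the implicit function theorem, the orbit of period two persists for small $\epsilon$.

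After step 3, the mass $h_1\approx\frac92z_3/(1+z_3)$ is alternately $\frac32+O(\epsilon)$ and $3+O(\epsilon)$. The masses $g_2,g_3,h_2$ are at most $1$, and the $a_j+b_j$ are bounded. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}(ii)]
Take $\epsilon$ small and rational, and clear denominators so that each block $\beta$ has an integer target $t(\beta)$. For a point $\omega$, let $t_1,t_2,t_3$ be the targets of its blocks $\beta_1,\beta_2,\beta_3$. Let $N$ be a common multiple of the ten products $t_1t_2t_3$. Set $H_\beta=\C^{Nt(\beta)}$ and $\C^{n_i}=\bigoplus_{\beta\in\mathcal P_i}H_\beta$.

Consider the tensor $\sum e_{ab}\otimes e_{bc}\otimes e_{ca}$, where $a,b,c$ take $t_1t_3$, $t_1t_2$ and $t_2t_3$ values respectively. Its marginals are scalar, and its $i$th factor has dimension $t_1t_2t_3\,t_i$. A normalised direct sum of copies of it gives a unit tensor $S_\omega\in H_{\beta_1}\otimes H_{\beta_2}\otimes H_{\beta_3}$ with scalar marginals.

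For masses $P(\omega)$ with sum $1$, let $T=\sum_\omega\sqrt{P(\omega)}\,S_\omega$. No two points share a block in more than one partition, so there are no cross terms in $\rho_i(T)$. It therefore acts on $H_\beta$ as the scalar $P(\beta)/(Nt(\beta))$. Hence a step of type $i$ acts on $P$ as step $i$ above, followed by normalisation of the total mass. The result follows from Lemma \ref{lem:table}, which shows that the largest eigenvalue of $\rho_1(T_k)$ alternates between two distinct values.
\end{proof}

\begin{thebibliography}{GGOW20}

\bibitem[Aas14]{Aas} E. Aas, \emph{Limit points of the iterative scaling procedure}, Ann. Oper. Res. 215 (2014).

\bibitem[BFG+19]{BFGOWW} P. B\"urgisser, C. Franks, A. Garg, R. Oliveira, M. Walter and A. Wigderson, \emph{Towards a theory of non-commutative optimization: geodesic first and second order methods for moment maps and polytopes}, FOCS 2019.

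\bibitem[BGO+18]{BGOWW} P. B\"urgisser, A. Garg, R. Oliveira, M. Walter and A. Wigderson, \emph{Alternating minimization, scaling algorithms, and the null-cone problem from invariant theory}, ITCS 2018.

\bibitem[CS14]{CS} X. Chen and S. Sun, \emph{Calabi flow, geodesic rays, and uniqueness of constant scalar curvature K\"ahler metrics}, Ann. of Math. 180 (2014).

\bibitem[Che24]{Cheng} C.-Y. Cheng, \emph{A deterministic algorithm for Harder-Narasimhan filtrations for representations of acyclic quivers}, Algebra Number Theory 18 (2024).

\bibitem[CT84]{CT} I. Csisz\'ar and G. Tusn\'ady, \emph{Information geometry and alternating minimization procedures}, Statist. Decisions, Suppl. 1 (1984).

\bibitem[DW00]{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc. 13 (2000).

\bibitem[DZ01]{DZ} M. Domokos and A. Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups 6 (2001).

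\bibitem[FSG23]{FSG} C. Franks, T. Soma and M. Goemans, \emph{Shrunk subspaces via operator Sinkhorn iteration}, SODA 2023.

\bibitem[GGOW20]{GGOW} A. Garg, L. Gurvits, R. Oliveira and A. Wigderson, \emph{Operator scaling: theory and applications}, Found. Comput. Math. 20 (2020).

\bibitem[GO18]{GO} A. Garg and R. Oliveira, \emph{Recent progress on scaling algorithms and applications}, Bull. EATCS 125 (2018).

\bibitem[GP15]{GP} T. Georgiou and M. Pavon, \emph{Positive contraction mappings for classical and quantum Schr\"odinger systems}, J. Math. Phys. 56 (2015).

\bibitem[GR13]{GR} C. Gietl and F. Reffel, \emph{Accumulation points of the iterative proportional fitting procedure}, Metrika 76 (2013).

\bibitem[Gur04]{Gur} L. Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. 69 (2004).

\bibitem[HKKP23]{HKKP} F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, \emph{Semistability, modular lattices, and iterated logarithms}, J. Differential Geom. 123 (2023).

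\bibitem[HW11]{HW} M. Harada and G. Wilkin, \emph{Morse theory of the moment map for representations of quivers}, Geom. Dedicata 150 (2011).

\bibitem[HHS24]{HHS} K. Hayashi, H. Hirai and K. Sakabe, \emph{Finding Hall blockers by matrix scaling}, Math. Oper. Res. 49 (2024).

\bibitem[HS24]{HS} H. Hirai and K. Sakabe, \emph{Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems}, FOCS 2024.

\bibitem[IQS18]{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity 27 (2018).

\bibitem[KN79]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732 (1979).

\bibitem[Kin94]{King} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[Lam26]{Lam} S. T. Lam, \emph{Semistability and asymptotics of geometric flows}, arXiv preprint (2026).

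\bibitem[{\L}oj84]{Loj} S. {\L}ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Bologna (1984).

\bibitem[Nee85]{Nee} A. Neeman, \emph{The topology of quotient varieties}, Ann. of Math. 122 (1985).

\bibitem[SV01]{SV} A. Schofield and M. Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. 12 (2001).

\bibitem[SK67]{SK} R. Sinkhorn and P. Knopp, \emph{Concerning nonnegative matrices and doubly stochastic matrices}, Pacific J. Math. 21 (1967).

\bibitem[Tho63]{Tho} A. C. Thompson, \emph{On certain contraction mappings in a partially ordered vector space}, Proc. Amer. Math. Soc. 14 (1963).

\bibitem[VDD03]{VDD} F. Verstraete, J. Dehaene and B. De Moor, \emph{Normal forms and entanglement measures for multipartite quantum states}, Phys. Rev. A 68 (2003).

\bibitem[Vom04]{Vom} J. Vomlel, \emph{Integrating inconsistent data in a probabilistic model}, J. Appl. Non-Classical Logics 14 (2004).

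\bibitem[Wan26]{Wang} G. Wang, \emph{Sharp $O(1/k)$ convergence rate for the Sinkhorn algorithm via a local analysis}, arXiv:2606.28973 (2026).

\end{thebibliography}

\end{document}
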